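# Inter-cell Interference Costs Exactly Half an Antenna in Large Multi-cell Uplink Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Shannon sum capacity of the $K$-cell uplink with time-invariant Rayleigh coefficients, $M$ antennas per base station (BS), $N$ single-antenna users per cell, and a power constraint on each cell. Opportunistic interference nulling (OIN) removes inter-cell interference when $N$ grows like the $(K-1)M$-th power of the interference level. We ask whether every code needs this many users, and what the best code achieves with fewer. As our main result, at any fixed signal-to-noise ratio (SNR), as $K$ and $\nu=N^{1/((K-1)M)}$ tend to infinity, the sum capacity per cell is
$$M\log\log N-\tfrac12\log(1+K/\nu)+o(\log K).$$
Thus the interference that survives scheduling costs exactly half an antenna. Linear precoding with local channel state information (CSI) achieves this rate. The converse holds for arbitrary codes, arbitrary block lengths, and global CSI. We also show that at high SNR, with $N=\mathrm{SNR}^{\beta}$ and $\beta<(K-1)M$, every code loses at least $\frac1{10}\big(1-\frac{\beta}{(K-1)M}\big)\log K-O(1)$ nats per cell relative to isolated cells. The user scaling exponent of OIN is therefore asymptotically necessary for a gap that is bounded uniformly in $K$.

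**Index Terms.** Cellular network, entropy inequalities, interference alignment, multi-user diversity, opportunistic interference nulling, sum capacity, uplink, user scaling law.

## I. Introduction

Interference alignment (IA) has shown that interference need not limit the growth of the sum capacity of a wireless network. With time-varying coefficients, the $K$-user interference channel has $K/2$ degrees-of-freedom (DoFs) [2], and linear growth in $K$ is possible even at a fixed SNR [3]. In cellular uplinks, alignment approaches the interference-free DoFs as the number of users increases [4], [5].

Much less is known for time-invariant coefficients and finite SNR. Real IA [5] works on constant channels, but its guarantee concerns the limit of infinite SNR in a fixed network. The linear DoFs of some small constant networks have been determined [6], [7]. For large constant networks at a fixed SNR, Krishnasamy, Niesen, and Gupta [8] posed the capacity scaling problem and proved a converse for single-symbol Gaussian schemes.

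Jung, Park, and Shin [1] proposed to manage interference through multi-user diversity. In their OIN protocol, each BS schedules the users who leak the least power into other cells. With only local CSI, it achieves $KM$ DoFs once $N$ grows faster than $\mathrm{SNR}^{(K-1)M}$. Later work added the double-logarithmic power gain [9], treated multi-antenna users [10], and derived user scaling laws for related networks [11], [12]. These laws describe particular scheduling and receiver structures. They do not say whether the large population is required by the channel or only by the protocol. A DoF analysis cannot decide this, since real IA approaches the full DoFs with a number of users independent of SNR [5].

In this paper, we answer the question in terms of Shannon capacity. At a fixed SNR, the total interference level is of order $K$, and scheduling reduces it by the factor $\nu=N^{1/((K-1)M)}$. Treating the remainder as spatially white noise costs about $M\log(1+K/\nu)$ per cell. We prove that the optimal cost is $\frac12\log(1+K/\nu)$, up to $o(\log K)$. A second converse shows that the exponent $(K-1)M$ is also asymptotically necessary at high SNR.

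The main contribution is the converse. Its starting point is that a sum of $K$ independent signals almost absorbs integer multiples, of size up to nearly $\sqrt K$, of a typical summand. Multiplying a user's interfering signal by a Gaussian integer can imitate its desired signal. Two copies of the interference, one for real parts and one for imaginary parts, must therefore have as much entropy as one antenna's desired signal over the corresponding range of power levels. We use entropic sumset inequalities [13], [14] and binary expansions of dilates, as in [15]. Additive combinatorics was applied earlier to DoF bounds for rational channel coefficients [16], [17]. Our bounds need no arithmetic assumption on the coefficients.

Section II describes the model. Section III gives the protocol and its rate. Section IV gives the upper bounds and the capacity law. Section V discusses consequences and limitations, and Section VI concludes.

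Logarithms are natural unless a base is shown, $\jmath=\sqrt{-1}$, and $\otimes$ is the Kronecker product. We write "whp" for "with probability tending to one."

## II. System and Channel Models

We use the interfering multiple-access channel of [1], [4] with $K\ge2$ cells. Let $\mathcal U_k$ be the set of $N$ users in cell $k$, and let $\mathcal U_{\mathcal A}=\bigcup_{k\in\mathcal A}\mathcal U_k$. The channel from user $u$ to BS $i$ is $\mathbf h_{i,u}\in\mathbb C^M$. Its entries $h_{i,a,u}$, $1\le a\le M$, are independent $\mathcal{CN}(0,1)$ variables. All channels are drawn independently, once, and remain fixed.

Each user has an independent message for its home BS and sends a codeword $X_u\in\mathbb C^n$. BS $i$ receives $D_i+W_i+Z_i$, where $Z_i$ is standard complex Gaussian noise and
$$D_i=\sum_{u\in\mathcal U_i}\mathbf h_{i,u}\otimes X_u,\qquad W_i=\sum_{u\notin\mathcal U_i}\mathbf h_{i,u}\otimes X_u .$$
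Each cell obeys
$$\sum_{u\in\mathcal U_k}\mathbb E\|X_u\|^2\le nP, \tag{1}$$
and we identify the SNR with $P$. The protocols of [1] activate at most $M$ users per cell, so they satisfy a constraint of this form. Without it, adding users would also add power.

The BSs decode separately. All nodes may know all coefficients, and $n$ is unrestricted. Let $C$ be the sum capacity of the realized channel divided by $K$, and put
$$Q=(K-1)M,\qquad \nu=N^{1/Q}.$$
As a benchmark, an isolated cell has sum capacity $M\log(P\log N)+O(1)$ whp as $N\to\infty$ [18].

## III. Achievability Result

We combine threshold scheduling with a spreading vector that is a polynomial in the user's own cross channels.

### A. Opportunistic Polynomial Alignment in $K$-cell Uplink Networks

The parameters are thresholds $\gamma>0$ and $0<\epsilon\le1$, and an integer degree $r\ge0$. Set
$$d=2KM,\qquad T=\binom{d+r-1}{r},\qquad T'=\binom{d+r}{r+1}=\frac{d+r}{r+1}\,T,\qquad S=\Big\lfloor\tfrac14Ne^{-\gamma}\epsilon^Q\Big\rfloor .$$

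*1) Scheduling.* As in [9], two thresholds are used. A user $u\in\mathcal U_k$ is eligible if
$$\|\mathbf h_{k,u}\|^2\ge\gamma\qquad\text{and}\qquad\sum_{i\ne k}\|\mathbf h_{i,u}\|^2\le\epsilon Q .$$
Each BS selects the $S$ eligible users with the smallest indices.

*2) Precoding.* A selected user in cell $k$ draws a standard Gaussian vector in $(\mathbb C^M)^K$. It replaces the part outside block $k$ by the vector of the same length that points along $(\mathbf h_{i,u})_{i\ne k}$. It then normalizes the result and views it as a unit vector $\mathbf z_u\in\mathbb R^d$. This vector is uniform on the sphere, and is independent of the direct channel and of eligibility. For $i\neq k$, the channel $\mathbf h_{i,u}$ is a real multiple of block $i$ of $\mathbf z_u$.

Let $p_1,\dots,p_T$ be a basis of the real homogeneous polynomials of degree $r$ on $\mathbb R^d$, orthonormal for the uniform probability measure on the sphere. Define
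$$\mathbf v(\mathbf z)=T^{-1/2}\big(p_1(\mathbf z),\dots,p_T(\mathbf z)\big).$$
Over $T$ channel uses, user $u$ sends $b_u\mathbf v(\mathbf z_u)$, where $b_u$ is a real Gaussian code symbol of variance $PT/S$. Each BS decodes its own users jointly and treats the interference as colored noise.

### B. Analysis of the Achievable Sum-Rate

**Lemma 1.** *For unit vectors $\mathbf z$, we have $\|\mathbf v(\mathbf z)\|=1$, and all the vectors $\mathbf z\otimes\mathbf v(\mathbf z)$ lie in one real subspace of dimension at most $T'$. For uniform $\mathbf z$, $\mathbb E[\mathbf v\mathbf v^{\top}]=\mathbf I/T$.*

See Appendix A for the proof.

**Theorem 1.** *With probability at least $1-3KMT\exp(-S/(16MT))$,*
$$C\ge M\log\Big(1+\frac{P\gamma}{2M}\Big)-\frac{d+r}{2(r+1)}\log(1+2QP\epsilon). \tag{2}$$

*Proof.* A user's total leakage $L$ has the Gamma law with shape $Q$. A change of variables gives $\Pr\{L\le\epsilon Q\}\ge\epsilon^Q\Pr\{L\le Q\}\ge\epsilon^Q/2$. Also, $\Pr\{\|\mathbf h_{k,u}\|^2\ge\gamma\}\ge e^{-\gamma}$. The mean number of eligible users in a cell is thus at least $2S$, and fewer than $S$ are eligible with probability at most $e^{-S/4}$.

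Let $\mathbf g_u\in\mathbb R^{2M}$ be the direction of a selected user's direct channel. The vectors $\mathbf g_u\otimes\mathbf v(\mathbf z_u)$ are independent unit vectors with second moment $\mathbf I/(2MT)$. The matrix Chernoff bound [19] states that a sum of independent $m\times m$ matrices between $0$ and $\mathbf I$, with mean $\mu\mathbf I$, dominates $\mu\mathbf I/2$ except with probability $me^{-\mu/8}$. Hence, outside an event of the stated probability, the real covariance of the desired signal is at least $\frac{P\gamma}{4M}\mathbf I_{2MT}$ at every BS.

Let $\boldsymbol\Sigma_i$ be the real covariance of the interference at BS $i$. The noise covariance is $\mathbf I/2$, so cell $i$ achieves at least
$$M\log\Big(1+\frac{P\gamma}{2M}\Big)-\frac1{2T}\log\det(\mathbf I+2\boldsymbol\Sigma_i).$$
The interference lies in a coordinate projection of the subspace in Lemma 1, so $\operatorname{rank}\boldsymbol\Sigma_i\le T'$. The leakage threshold gives $\sum_i\operatorname{tr}\boldsymbol\Sigma_i\le KPT\epsilon Q$. By concavity and $T\le T'$,
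$$\frac1K\sum_i\log\det(\mathbf I+2\boldsymbol\Sigma_i)\le T'\log(1+2QP\epsilon).$$
This proves (2). ∎

**Remark 1.** When $r/d$ is large, $T'/T$ is close to one. All the interference then occupies about one of the $2M$ real dimensions per channel use.

## IV. Upper Bounds for the Sum Capacity

### A. Many Cells at a Fixed SNR

The first converse is deterministic and depends only on the magnitudes of the coefficients. Put
$$\eta=\sqrt{\log K\,\log\log K}.$$

**Theorem 2.** *Fix $M$, $P$, and $c_0\ge1$, and let $K^{-2}\le\epsilon\le1$. Consider any channel realization, with any number of users, in which every cell $k$ and every $u\in\mathcal U_k$ satisfy*
$$\sum_{i=1}^K\|\mathbf h_{i,u}\|^2\le c_0K\log K,\qquad \prod_{i\ne k}\prod_{a=1}^M|h_{i,a,u}|^2\ge\epsilon^Q. \tag{3}$$
*Then, as $K\to\infty$,*
$$C\le M\log K-\tfrac12\log(K\epsilon)+O(\eta), \tag{4}$$
*where the implied constant depends only on $M$, $P$, and $c_0$.*

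The proof is in Appendices B and C. Theorems 1 and 2 combine to give our main result.

**Theorem 3.** *Fix $M$ and $P>0$. If $K\to\infty$ and $\nu\to\infty$, then whp*
$$C=M\log\log N-\frac12\log\Big(1+\frac K\nu\Big)+o(\log K). \tag{5}$$

*Proof.* Let $\kappa=1-1/\log K$. For the lower bound, apply Theorem 1 with
$$q=\big\lfloor\min\{\log K,\nu^{1/20}\}\big\rfloor,\qquad r=qd,\qquad\gamma=\frac{\log N}{\log K},\qquad\epsilon=(e(q+1))^8\nu^{-\kappa}.$$
Eventually $\epsilon\le1$. We have $T\le\binom{d+r}{d}\le(e(q+1))^{4Q}$ and $S=\lfloor(e(q+1))^{8Q}/4\rfloor$, so the failure probability vanishes. Moreover,
$$\frac{d+r}{r+1}\le1+\frac1q,\qquad K\nu^{-\kappa}=e(K/\nu)^\kappa\le e(1+K/\nu).$$
Thus (2) gives the lower bound in (5), with error $O(\log\log K+q^{-1}\log K)$.

For the upper bound, a Chernoff bound and a union bound show that every user satisfies $\sum_i\|\mathbf h_{i,u}\|^2\le3\log N$, except with probability $K2^{KM}N^{-1/2}\to0$. If $\nu\ge K$, the interference-free bound $C\le M\log(1+3P\log N)$ suffices.

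Suppose that $\nu<K$. The first condition in (3) then holds whp with $c_0=3M$. Take $\epsilon=1/(\nu\log^2K)$. A $\mathcal{CN}(0,1)$ variable $h$ has $\mathbb E|h|^{-2\kappa}=\Gamma(1-\kappa)\le\log K$. By Markov's inequality, the second condition fails for some user with probability at most
$$KN(\epsilon^\kappa\log K)^Q\le K\big(e(\log K)^{1-2\kappa}\big)^Q\to0 .$$
Theorem 2 gives $C\le M\log K-\frac12\log(K/\nu)+O(\eta)$. Since eventually $K\le\log N$, the upper bound in (5) follows. ∎

**Remark 2.** The lower bound uses local CSI, linear precoding, and Gaussian codebooks. In this regime, global CSI, centralized scheduling, lattice codes, and interference decoding together add only $o(\log K)$ per cell.

### B. High SNR

We next consider the limit used in [1], where $K$ is fixed and $N$ is a power of the SNR.

**Theorem 4.** *There is a constant $c_M$, depending only on $M$, with the following property. Fix $K$ and $0<\beta<Q$, and let $N=\lceil P^\beta\rceil$. Then whp, as $P\to\infty$,*
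$$C\le M\log(P\log N)-\frac1{10}\Big(1-\frac\beta Q\Big)\log K+c_M .$$

The proof is in Appendix D.

**Remark 3.** For $\beta>Q$, apply Theorem 1 with $r=0$, $\epsilon=1/(P\log P)$, and $\gamma=\frac12(\beta-Q)\log P$. Whp,
$$C\ge M\log(P\log N)-M\log\frac{4M\beta}{\beta-Q}-o(1).$$
Hence, for any fixed $\delta\in(0,1)$, the exponent $(1+\delta)(K-1)M$ gives a per-cell gap that is bounded uniformly in $K$. With the exponent $(1-\delta)(K-1)M$, no code does.

## V. Discussions

### A. Trade-off Between Rate and Number of Users

Let $N=\lceil K^{b(K-1)M}\rceil$ with $b>0$ fixed. Since the total interference level is of order $K$, the value $b=1$ corresponds to the scaling condition of [1]. Theorem 3 gives
$$\frac C{\log K}\ \longrightarrow\ M-\frac{\max\{1-b,0\}}2\qquad\text{in probability.}$$
The interference-free pre-log $M$ is therefore attainable if and only if $b\ge1$. Below this threshold, OIN with two-step scheduling [1] has a signal-to-interference-and-noise ratio of $K^{b+o(1)}$, and hence pre-log $bM$. Its loss is $2M$ times the optimal loss.

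### B. Extension to Stronger Direct Links

Suppose that the direct links have variance $\alpha\ge1$. Then (5) holds with the additional term $M\log\alpha$, uniformly in $\alpha$. In Theorem 1, the desired covariance is multiplied by $\alpha$. In Step 2 of Appendix C, use
$$J(\sqrt\alpha D_i+V)\le J(D_i+V/\sqrt\alpha)+M\log\alpha,$$
and note that this step needs only upper bounds on the coefficients. The law thus holds at an arbitrarily high direct SNR, provided that each interfering link has a fixed average strength.

### C. Comparison with the Existing Methods

Monomial precoders originate in [2], and real signaling on constant complex channels in [6]. Vandermonde precoders computed from a cross channel appear in [20]. In [2], the monomials involve the cross gains of the whole network and are evaluated over independent channel realizations. Here each user evaluates them at one point determined by its own channels, and the user population supplies the linear independence.

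Our results have limits. The spreading length and the population grow faster than exponentially in $K$, so the protocol serves to establish a capacity limit and is not a practical design. We have not determined the capacity for bounded $\nu$. For fixed $K$ and $\beta<Q$, Theorem 4 does not decide whether the gap diverges with the SNR.

## VI. Conclusion

The sum capacity per cell of large time-invariant uplinks was determined to within $o(\log K)$ whenever $N^{1/K}\to\infty$. Scheduling reduces the interference by the factor $N^{1/((K-1)M)}$, and the remainder costs exactly half an antenna under the best possible code. The user scaling exponent of OIN was also shown to be asymptotically necessary for a uniformly bounded gap at high SNR.

## Appendix

### A. Proof of Lemma 1

The second moment follows from orthonormality. The function $\sum_tp_t(\mathbf z)^2$ does not depend on the orthonormal basis, so it is rotation invariant. On the sphere it therefore equals its mean $T$. Finally, each entry of $\mathbf z\otimes\mathbf v(\mathbf z)$ is a homogeneous polynomial of degree $r+1$. The vector is thus a fixed linear image of the $T'$ monomials of that degree. ∎

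### B. Entropy Inequalities

All random vectors below have zero mean and finite second moments. They lie in $\mathbb C^{sn}$, where $s\in\{1,M\}$. Let $Z$ be independent standard Gaussian noise, and define
$$J(V)=\frac1n\big[h(V+Z)-h(Z)\big],\qquad \operatorname{pow}(V)=\frac1n\mathbb E\|V\|^2 .$$
For independent $V$ and $W$, define
$$e(V\to W)=J(V+W)-J(W)=\frac1nI(V;V+W+Z).$$
This is a smoothed form of the Ruzsa divergence [14]. It is small when $W$ nearly absorbs $V$. The following facts are standard, and we include proofs for convenience.

**Lemma 2.**

(a) *$J(V)\le s\log(1+\operatorname{pow}(V))$. For $|c|\ge1$, $J(V)\le J(cV)\le J(V)+s\log|c|^2$.*

(b) *For a family of independent vectors, $J$ of the sum over a subset is a nondecreasing submodular set function. In particular, $e(V\to W)$ is nondecreasing and subadditive in independent summands of $V$, and nonincreasing in independent summands of $W$. If $W=\sum_kW_k$ has independent summands, then $\sum_ke(W_k\to W-W_k)\le J(W)$.*

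(c) *Let $W_1,\dots,W_q$ be independent, and let $(V_1,\dots,V_q)$ be an arbitrary tuple independent of them. Then*
$$e\Big(\sum_rV_r\to\sum_rW_r\Big)\le\sum_re(\sqrt q\,V_r\to\sqrt q\,W_r).$$

(d) *For an arbitrary pair, $J(V_1+V_2)\le J(V_1)+J(V_2)+2s\log2$.*

(e) *For an arbitrary pair independent of $W$,*
$$J(V_1-V_2)\le J(W)+e(V_1\to W)+e(V_2\to W)+s\log2 .$$

*Proof.* Part (a) follows from the Gaussian entropy bound, data processing, and the fact that adding independent noise increases entropy. For (b), $I(V;V+W+Z)$ is nonnegative and cannot increase when independent noise is added to the output. This is submodularity, and the other assertions follow from it.

For (c), split $Z$ into $q$ independent parts of variance $1/q$. Reveal the $q$ outputs $V_r+W_r+Z_r/\sqrt q$ separately. These are parallel channels with independent noises, so their joint mutual information is at most the sum of the individual ones. Part (d) follows from (a) and (c) with $W_r=0$.

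For (e), put $\widetilde W=W+Z'$, where $Z'$ is fresh standard noise. Conditioning and a linear change of variables give
$$\begin{aligned}h(V_1-V_2+Z)+h(\widetilde W)&\le h(V_1-V_2+Z,\;V_2+\widetilde W)\\&\le h(V_1+Z+\widetilde W)+h(V_2+\widetilde W).\end{aligned}$$
By (a), removing $Z$ from the first term on the last line reduces it by at most $sn\log2$. ∎

In the next two lemmas, $\mathcal B$ is a set of cells and $U_u$, $u\in\mathcal U_{\mathcal B}$, are independent vectors. For $\mathcal A\subseteq\mathcal B$, write $U_{\mathcal A}=\sum_{u\in\mathcal U_{\mathcal A}}U_u$. Primes denote independent copies.

**Lemma 3 (absorption of integer multiples).** *Let $|\mathcal B|\ge2$ and let $m$ be a positive integer. For $k\in\mathcal B$, define*
$$\alpha_k=\max_{n_u\in\{0,\dots,m\}}e\Big(\sum_{u\in\mathcal U_k}n_uU_u'\to U_{\mathcal B}\Big).$$
*Then*
$$\frac1{|\mathcal B|}\sum_{k\in\mathcal B}\alpha_k\le\frac{m^2}{|\mathcal B|-1}\big(J(U_{\mathcal B})+s\log m\big).$$

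*Proof.* Choose $k$ uniformly. Then choose $m$ disjoint groups $\mathcal G_1,\dots,\mathcal G_m$ uniformly from $\mathcal B\setminus\{k\}$, each with $g=\lfloor(|\mathcal B|-1)/m\rfloor$ cells. Write $\sum_un_uU_u'=\sum_{r=1}^mV_r$, where $V_r$ is the sum of the $U'_u$ with $n_u\ge r$.

Discard from $U_{\mathcal B}$ the cells outside the groups, apply Lemma 2(c), and enlarge each $V_r$ to the sum over its whole cell. This gives
$$\alpha_k\le\sum_{r=1}^me\big(\sqrt m\,U_{\{k\}}\to\sqrt m\,U_{\mathcal G_r}\big).$$
Given $\mathcal G_r\cup\{k\}$, the index $k$ is uniform in that set. By Lemma 2(b), each term has mean at most $J(\sqrt m\,U_{\mathcal B})/(g+1)$. Now use $g+1>(|\mathcal B|-1)/m$ and Lemma 2(a). ∎

Fix complex weights $w_1,\dots,w_q$. A *layer on $\mathcal A$* is a vector of the form
$$\sum_{u\in\mathcal U_{\mathcal A}}\Big(\sum_{r=1}^q\xi_{u,r}w_r\Big)U_u',\qquad \xi_{u,r}\in\{0,\pm1\},$$
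with deterministic digits $\xi_{u,r}$.

**Lemma 4 (synthesis from digits).** *Let $s=1$ and $W=\sum_{r=1}^qw_rU_{\mathcal B}^{(r)}$, where the $U_{\mathcal B}^{(r)}$ are independent copies of $U_{\mathcal B}$. Suppose that $\operatorname{pow}(w_rU_{\mathcal B})\le\Lambda$ for all $r$. There are numbers $\delta_k\ge0$, with $\sum_{k\in\mathcal B}\delta_k\le q\log(1+q\Lambda)$, such that for every $\mathcal A\subseteq\mathcal B$ and every sum $V$ of $p$ independent layers on $\mathcal A$,*
$$J(V)\le J(W)+2p\sum_{k\in\mathcal A}\delta_k+\log2 .$$

*Proof.* Define
$$\delta_k=\sum_{r=1}^qe\big(\sqrt q\,w_rU_{\{k\}}\to\sqrt q\,w_rU_{\mathcal B\setminus\{k\}}\big).$$
The bound on $\sum_k\delta_k$ follows from Lemma 2(a) and (b).

Take $W$ independent of the layers, and write $V=V^+-V^-$ according to the signs of the digits. Each of $V^+$ and $V^-$ is a sum of independent pieces, one for each layer and cell. A piece from cell $k$ has the form $\sum_rw_rV_r$, where each $V_r$ is a sum over some users of that cell. By Lemma 2(c) and then (b), it satisfies $e(\sum_rw_rV_r\to W)\le\delta_k$. Subadditivity gives $e(V^\pm\to W)\le p\sum_{k\in\mathcal A}\delta_k$. Lemma 2(e) completes the proof. ∎

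The last lemma is a form of Jensen's inequality for the L-convex functions of Murota [21].

**Lemma 5.** *Let $f:\mathbb Z^p\to\mathbb R$ be nondecreasing and submodular, and suppose that $f(x+\mathbf 1)-f(x)$ is constant. If $x^1,\dots,x^q,y\in\mathbb Z^p$ and $\frac1q\sum_rx^r\ge y$ coordinatewise, then $\frac1q\sum_rf(x^r)\ge f(y)$.*

*Proof.* Suppose that two of the vectors, $x$ and $x'$, have $\max_j(x_j-x_j')=k+1\ge2$. Submodularity applied to $x$ and $x'+k\mathbf1$, followed by a translation, gives
$$f\big(x\wedge(x'+k\mathbf1)\big)+f\big((x-k\mathbf1)\vee x'\big)\le f(x)+f(x').$$
Replace $x,x'$ by the two vectors on the left. This moves one unit from $x_j$ to $x_j'$ at every coordinate attaining the maximum. It preserves $\sum_rx^r$, does not increase $\sum_rf(x^r)$, and strictly decreases the integer $\sum_r\|x^r\|^2$.

After finitely many such steps, any two vectors differ by at most one in each coordinate. Every vector is then at least $y$, and monotonicity finishes the proof. ∎

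### C. Proof of Theorem 2

Subtracting means preserves (1), so we may assume that the codewords have zero mean. Put $R_i=e(D_i\to W_i)$. By Fano's inequality, it suffices to bound $\frac1K\sum_iR_i$ uniformly over $n$ and over all independent inputs satisfying (1).

Let $K$ be large, and set
$$G=c_0\log^2K,\qquad\rho=\lceil\log^3K\rceil,\qquad p_0=\Big\lceil\sqrt{\log K/\log\log K}\Big\rceil,\qquad\tau=\rho^{2p_0},$$
$$\mu=\Big\lfloor\log_4\frac K{\tau\log K}\Big\rfloor,\qquad\lambda=\lceil\log_4(KG)\rceil .$$
Then $\log\tau=O(\eta)$ and $0\le\lambda-\mu=O(\eta)$.

*A reference entropy.* Let $X_{u,l}$ and $X'_{u,l}$, $l\in\mathbb Z$, be independent copies of $X_u$. For a set $\mathcal A$ of cells and an integer vector $x=(x_0,(x_u)_{u\in\mathcal U_{\mathcal A}})$, define
$$f_{\mathcal A}(x)=\frac1nh\Big(2^{x_0}Z+\sum_{u\in\mathcal U_{\mathcal A}}\sum_{l\le x_u}2^l(X_{u,l}+\jmath X'_{u,l})\Big)-\log(\pi e). \tag{6}$$
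The series converge in mean square. The vector $2^{x_0}Z$ has the law of $\sum_{l\le x_0}2^lZ_l$, with independent Gaussian $Z_l$ of variance $3/4$. The argument of Lemma 2(b) therefore shows that $f_{\mathcal A}$ is nondecreasing and submodular in all its coordinates. Scaling gives $f_{\mathcal A}(x+\mathbf1)=f_{\mathcal A}(x)+\log4$.

Put $\Phi_{\mathcal A}(l)=f_{\mathcal A}(0,l,\dots,l)$. For $|\mathcal A|\le\tau$, these properties and Lemma 2(a) give
$$\Phi_{\mathcal A}(l+1)\le\Phi_{\mathcal A}(l)+\log4,\qquad0\le\Phi_{\mathcal A}(\lambda)\le\log(1+3\tau P4^\lambda)=\log K+O(\eta). \tag{7}$$
Let $\varphi(t)$ be the mean of $\Phi_{\mathcal A}(\lambda)$ over all sets of $t$ cells. Telescoping over $t=1,\rho^2,\dots,\rho^{2p_0-2}$ shows that one of these values satisfies
$$\varphi(\rho^2t)-\varphi(t)\le\varphi(\tau)/p_0=O(\eta). \tag{8}$$

Fix this $t$ and order the cells uniformly at random. Let $\mathcal A\subset\mathcal B\subset\mathcal C$ consist of the first $t$, $\rho t$, and $\rho^2t$ cells. Let $i$ be the cell in position $\rho t+1$, and let $a$ be an independent uniform antenna index. From now on, $\mathbb E$ averages over these choices, and entropies are computed with the choices fixed. Since $i$ is uniform, we must bound $\mathbb ER_i$.

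*Step 1: Replacing the interference by a signal from few cells.* Call $u$ *light* if $\|\mathbf h_{i,u}\|^2\le G$. Using copies independent of the transmitted codewords, define
$$V=\sum_{l=0}^\mu2^l\sum_{u\in\mathcal U_{\mathcal B}\ \text{light}}\mathbf h_{i,u}\otimes X_{u,l}.$$
This is a sum of independent pieces indexed by a level $l$ and a cell of $\mathcal B$. Given $i$, the set $\mathcal B$ is a uniform subset of the other $K-1$ cells. Also, $J(W_i)=O(\log K)$ by (3). Apply Lemma 3 to those $K-1$ cells, with $U_u=\mathbf h_{i,u}\otimes X_u$ and $m=2^l$. Subadditivity yields
$$\mathbb E\,e(V\to W_i)\le\tau\sum_{l=0}^\mu\frac{4^l\,O(\log K)}{K-2}=O(1).$$
By Lemma 2(b),
$$\begin{aligned}R_i&\le J(D_i+W_i+V)-J(W_i)\\&=e(D_i\to W_i+V)+e(V\to W_i)\\&\le e(D_i\to V)+e(V\to W_i).\end{aligned}$$
Let $D_{i,a}$ and $V_a$ be the components at antenna $a$. The quantity $J(D_i+V)$ is at most the sum of its values on the $M$ antennas, and $J(V)\ge J(V_a)$. Hence
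$$\mathbb ER_i\le M\,\mathbb EJ(D_{i,a}+V_a)-\mathbb EJ(V_a)+O(1). \tag{9}$$

*Step 2: Bounding the total signal.* Every coefficient in $D_{i,a}+V_a$ has modulus at most $2^\lambda$. Round each coefficient to the nearest Gaussian integer. The rounding error has power at most $(\mu+2)\tau P$, so by Lemma 2(a) and (d) it contributes $O(\eta)$.

The rounded vector is a sum of $\mu+2$ independent layers on $\mathcal B\cup\{i\}$, with $U_u=X_u$ and weights $2^l,\jmath2^l$ for $0\le l\le\lambda$. Apply Lemma 4 on the set $\mathcal C$. Its reference vector satisfies $J(W)\le\Phi_{\mathcal C}(\lambda)$. Its numbers $\delta_k$ depend on the random choices only through $\mathcal C$, and their sum is $O(\log^2K)$.

Given $\mathcal C$, each of its cells belongs to $\mathcal B\cup\{i\}$ with probability at most $2/\rho$. The mean error in Lemma 4 is thus $O(1+\log^3K/\rho)=O(1)$. Using (8),
$$\mathbb EJ(D_{i,a}+V_a)\le\varphi(\rho^2t)+O(\eta)\le\varphi(t)+O(\eta). \tag{10}$$

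*Step 3: The factor one half.* Define $x^{i,a}$ by $x_0=0$ and, for $u\in\mathcal U_{\mathcal A}$,
$$x_u=\begin{cases}\mu+\lfloor\log_2|h_{i,a,u}|\rfloor,&u\text{ light},\\0,&\text{otherwise.}\end{cases}$$
Consider the signal in (6) for this vector. For a light user and a level with $x_u-\mu\le l\le x_u$, replace each coefficient $c\in\{2^l,\jmath2^l\}$ by $(n'+\jmath n'')h_{i,a,u}$, where $n'+\jmath n''$ is the Gaussian integer nearest to $c/h_{i,a,u}$. Then $|n'|,|n''|\le2^\mu$, and the coefficient changes by at most $\sqrt G$.

The signal now has the form $V'+\jmath V''+E$. The vector $E$ collects the rounding errors, the lower levels of the light users, and the users who are not light. Its power is $O(\mu G\tau P)$, so $J(E)=O(\eta)$.

Each of $V'$ and $V''$ is a sum of $2(\mu+1)$ independent layers on $\mathcal A$, with weights $1,2,\dots,2^\mu$. Here $U_u=h_{i,a,u}X_u$ for light users and $U_u=0$ otherwise. For these data, the reference vector of Lemma 4 on $\mathcal B$ is exactly $V_a$.

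Given $(\mathcal B,i,a)$, the numbers $\delta_k$ are fixed and sum to $O(\log^2K)$. Each cell of $\mathcal B$ belongs to $\mathcal A$ with probability $1/\rho$. Therefore both $\mathbb EJ(V')$ and $\mathbb EJ(V'')$ are at most $\mathbb EJ(V_a)+O(1)$. Lemma 2(d) gives
$$\mathbb Ef_{\mathcal A}(x^{i,a})\le2\,\mathbb EJ(V_a)+O(\eta). \tag{11}$$

*Step 4: Averaging over the antennas.* Fix $\mathcal A$ and $u\in\mathcal U_{\mathcal A}$. The pair $(i,a)$ is uniform over the antennas of the BSs outside $\mathcal A$. By (3), the sum of $\mu+\log_2|h_{i,a,u}|$ over all $Q$ cross links of $u$ is at least $Q(\mu+\frac12\log_2\epsilon)$. Every term is bounded above by $O(\log K)$.

The user fails to be light at no more than $K/\log K$ BSs. Removing these BSs and those in $\mathcal A$ therefore reduces the sum by at most $O((K/\log K+\tau)\log K)=O(K)$. Since $|\mu+\frac12\log_2\epsilon|=O(\log K)$, it follows that
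$$\mathbb E[x_u^{i,a}\mid\mathcal A]\ge l_0$$
for an integer $l_0=\mu+\frac12\log_2\epsilon-O(1)$ that does not depend on $u$ or $\mathcal A$. We may take $l_0\le\lambda$. Lemma 5 and (7) now give
$$\mathbb Ef_{\mathcal A}(x^{i,a})\ge\mathbb E\Phi_{\mathcal A}(l_0)\ge\varphi(t)-(\lambda-l_0)\log4\ge\varphi(t)+\log\epsilon-O(\eta). \tag{12}$$

Combining (9)–(12),
$$\mathbb ER_i\le\big(M-\tfrac12\big)\varphi(t)-\tfrac12\log\epsilon+O(\eta).$$
By (7), $\varphi(t)\le\log K+O(\eta)$, which proves (4). ∎

### D. Proof of Theorem 4

Put $\gamma=2\log N$ and $\theta=1-\beta/Q$. Call a user *loud* at an antenna of another cell if its squared gain there is at least $1/P$. Since $K$ is fixed, the following hold whp for all users simultaneously:

1. $\sum_i\|\mathbf h_{i,u}\|^2\le\gamma$.
2. The user is loud at $\theta Q$ or more antennas.

The first follows from the Gamma tail bound. For the second, a user has $\lfloor\beta\rfloor+1$ squared cross gains below $1/P$ with probability at most $2^QP^{-\lfloor\beta\rfloor-1}=o(1/N)$.

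Fix such a realization and independent zero-mean inputs satisfying (1). With $R_i$ as in Appendix C, define
$$F=\frac1K\sum_iJ(W_i),\qquad\Delta=M\log(1+P\gamma)-\frac1K\sum_iR_i .$$
The received power, averaged over the BSs, is at most $P\gamma$. Lemma 2(a) and concavity give
$$\Delta\ge F\ge0 . \tag{13}$$
It suffices to prove $\Delta\ge\frac\theta{10}\log K-O(1)$. All implied constants in this proof are absolute. By (13), we may assume that $K$ exceeds a large constant. Let $m=\lceil K^{2/5}\rceil$ and $\sigma^2=P\gamma/m$, with $P$ large enough that $\sigma\ge1$.

*Step 1: Imitating the desired signal.* Fix a cell $k$ and an antenna $b$ of its BS. Write $g_u=h_{k,b,u}$ and $D=\sum_{u\in\mathcal U_k}g_uX_u$. Fix also an antenna $(i,a)$ with $i\ne k$, and write $h_u=h_{i,a,u}$. Let $D^{i,a}$ be the part of $D$ sent by the users who are loud at $(i,a)$.

Put a loud user in class $l\in\mathbb Z$ if $m^{l/2}\le|h_u|<m^{(l+1)/2}$. Let $\lambda_l=m^{1+l/2}/\sqrt\gamma$, and let $n_u$ be the Gaussian integer nearest to $\lambda_lg_u/h_u$. Its real and imaginary parts are at most $m$ in absolute value. Define
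$$Y_l=\lambda_l^{-1}\sum_{u\text{ in class }l}n_uh_uX_u,\qquad V=\sum_l\lambda_lY_l,$$
where sums over $l$ run over the nonempty classes. The $Y_l$ are independent. Each coefficient $n_uh_u/\lambda_l$ differs from $g_u$ by at most $\sqrt{\gamma/m}$. Hence
$$\operatorname{pow}\Big(D^{i,a}-\sum_lY_l\Big)\le\sigma^2,\qquad\sum_l\operatorname{pow}(Y_l)\le4m\sigma^2. \tag{14}$$

*Step 2: Separating the classes by scale.* For $0<\omega<\omega'$ and any $Y$,
$$J(Y/\omega)-J(Y/\omega')=\log\frac{\omega'^2}{\omega^2}-e\Big(\sqrt{\omega'^2/\omega^2-1}\,Z'\to Y/\omega\Big),$$
where $Z'$ is fresh standard noise. By Lemma 2(b), this difference cannot decrease when an independent vector is added to $Y$.

Put $\omega_l=\lambda_l\sigma=m^{(l+1)/2}\sqrt P$. Loudness gives $\omega_l\ge1$ for every nonempty class, and $\omega_{l+1}=\sqrt m\,\omega_l$. Therefore
$$\begin{aligned}J(V)&\ge\sum_l\big[J(V/\omega_l)-J(V/\omega_{l+1})\big]\\&\ge\sum_l\big[J(Y_l/\sigma)-J(Y_l/(\sigma\sqrt m))\big]\\&\ge J\Big(\sum_lY_l/\sigma\Big)-4 .\end{aligned}$$
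The last line uses subadditivity, the bound $J\le\operatorname{pow}$, and (14). By (14) and Lemma 2(d),
$$J(D^{i,a}/\sigma)\le J(V)+O(1). \tag{15}$$

*Step 3: Absorption.* Write $V=V_1-V_2+\jmath(V_3-V_4)$, where each $V_r$ combines the signals $h_uX_u$, $u\in\mathcal U_k$, with coefficients in $\{0,\dots,m\}$. Let $W_{i,a}$ be the interference at antenna $(i,a)$, and let $\alpha_k$ be the quantity in Lemma 3 for this sum of $K-1$ cells. Applying Lemma 2(d), and Lemma 2(e) with an independent copy of $W_{i,a}$, gives
$$J(V)\le2J(W_{i,a})+4\alpha_k+O(1).$$
Average over $(k,b,i,a)$ with $k\neq i$. Since $J(W_{i,a})\le J(W_i)$, Lemma 3 and (15) yield, for large $K$,
$$\mathbb EJ(D^{i,a}/\sigma)\le2F+\frac{4m^2}{K-2}(F+\log m)+O(1)\le3F+O(1). \tag{16}$$

*Step 4: Returning to all users.* Order the users of cell $k$, and expand $J(D/\sigma)$ as the sum of their successive increments. By submodularity, $J(D^{i,a}/\sigma)$ is at least the sum of these increments over the users who are loud at $(i,a)$. Each user is loud with probability at least $\theta$. Thus, with $y=\mathbb EJ(D/\sigma)$, inequalities (13) and (16) give
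$$\theta y\le3\Delta+O(1).$$

On the other hand, $R_k\le J(D_k)$. Bounding $J(D_k)$ antenna by antenna and using Lemma 2(a), we obtain $\frac1K\sum_kR_k\le M(y+\log\sigma^2)$. Hence $\Delta\ge M(\log m-y)$. Since $\Delta\ge0$, this implies $\log m\le\Delta+y$. Consequently,
$$\tfrac25\,\theta\log K\le\theta\log m\le4\Delta+O(1).$$
Fano's inequality completes the proof. ∎

## References

[1] B. C. Jung, D. Park, and W.-Y. Shin, "Opportunistic interference mitigation achieves optimal degrees-of-freedom in wireless multi-cell uplink networks," arXiv:1006.2380.

[2] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the $K$-user interference channel," *IEEE Trans. Inf. Theory*, 2008.

[3] B. Nazer, M. Gastpar, S. A. Jafar, and S. Vishwanath, "Ergodic interference alignment," *IEEE Trans. Inf. Theory*, 2012.

[4] C. Suh and D. Tse, "Interference alignment for cellular networks," *Proc. Allerton Conf.*, 2008.

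[5] A. S. Motahari, S. Oveis Gharan, M. A. Maddah-Ali, and A. K. Khandani, "Real interference alignment: Exploiting the potential of single antenna systems," arXiv:0908.2282.

[6] V. R. Cadambe, S. A. Jafar, and C. Wang, "Interference alignment with asymmetric complex signaling: Settling the Høst-Madsen–Nosratinia conjecture," *IEEE Trans. Inf. Theory*, 2010.

[7] E. Zhang, C. Huang, and H.-Y. Feng, "On non-integer linear degrees of freedom of constant two-cell MIMO cellular networks," arXiv:1412.7287.

[8] S. Krishnasamy, U. Niesen, and P. Gupta, "On the scaling of interference alignment under delay and power constraints," arXiv:1504.03246.

[9] W.-Y. Shin, D. Park, and B. C. Jung, "Can one achieve multiuser diversity in uplink multi-cell networks?" arXiv:1207.2137.

[10] H. J. Yang, W.-Y. Shin, B. C. Jung, and A. Paulraj, "Opportunistic interference alignment for MIMO interfering multiple-access channels," arXiv:1302.5280.

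[11] A. Tajer and X. Wang, "$(n,K)$-user interference channels: Degrees of freedom," *IEEE Trans. Inf. Theory*, 2012.

[12] J. H. Lee, W. Choi, and B. D. Rao, "Multiuser diversity in interfering broadcast channels: Achievable degrees of freedom and user scaling law," arXiv:1111.1051.

[13] I. Kontoyiannis and M. Madiman, "Sumset and inverse sumset inequalities for differential entropy and mutual information," arXiv:1206.0489.

[14] M. Madiman and I. Kontoyiannis, "Entropy bounds on abelian groups and the Ruzsa divergence," arXiv:1508.04089.

[15] B. Bukh, "Sums of dilates," *Combin. Probab. Comput.*, 2008.

[16] R. H. Etkin and E. Ordentlich, "The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients," *IEEE Trans. Inf. Theory*, 2009.

[17] Y. Wu, S. Shamai, and S. Verdú, "Information dimension and the degrees of freedom of the interference channel," *IEEE Trans. Inf. Theory*, 2015.

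[18] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, 2005.

[19] J. A. Tropp, "User-friendly tail bounds for sums of random matrices," *Found. Comput. Math.*, 2012.

[20] L. S. Cardoso, M. Kobayashi, F. R. P. Cavalcanti, and M. Debbah, "Vandermonde-subspace frequency division multiplexing for two-tiered cognitive radio networks," *IEEE Trans. Commun.*, 2013.

[21] K. Murota, *Discrete Convex Analysis*. SIAM, 2003.
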